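\documentclass[aps,twocolumn,prd]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\runin#1{\medskip\noindent\underline{#1}\par\nobreak\smallskip}

\begin{document}

\title{Light spin-$\frac12$ or spin-0 Dark Matter particles at any coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light Dark Matter particles may annihilate into $e^+e^-$ in a $P$ wave,
through a spin-1 boson $U$. At lowest order the relic density fixes only the
product of its couplings $C_U$ to Dark Matter and $f_V$ to electrons, so the
predicted laboratory signal goes to zero as $C_U$ grows. We show that
analyticity and unitarity prevent this. Let $G=\int\sigma\,ds/\pi s$, with
$\sigma$ the Dark Matter production cross section in $e^+e^-$ collisions.
If the $P$ wave is not resonant below a mass $m_*$, the exact annihilation
cross section is at most Fayet's lowest-order one, with $m_U=m_*$,
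$f_V^2=G\,m_*^2$ and $C_U^2$ replaced by a pure number. For a vanishing phase
shift and large $m_*$, this number is $12\pi$ for spin 0 and $6\pi$ for
spin $\frac12$. The dynamics above $m_*$ is arbitrary. We also bound the
thermal average, including for self-conjugate particles of higher spin,
assuming only that the phase shifts span less than $\pi/2$. This condition and
the resulting power of the temperature are optimal. A non-resonant thermal
relic thus has a minimal missing-energy signal, whatever its coupling.
\end{abstract}

\maketitle

\section{Introduction}

A thermal relic much lighter than a GeV needs a new interaction in order to
annihilate sufficiently \cite{lw}. Boehm and Fayet proposed the exchange of a
light spin-1 boson $U$ \cite{bf}. Fayet then showed \cite{fayet} that, if the
$U$ has a vector coupling $f_V$ to electrons and a coupling $C_U$ to Dark
Matter, complex spin-0 and Majorana spin-$\frac12$ particles of mass $m$,
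energy $E$ and velocity $v$ have the same cross section,
\be
\label{tree}
\sigma_{ann}\,v_{rel}=\frac{2}{3\pi}\,v^2E^2\,
\frac{C_U^2\,f_V^2}{(m_U^2-4E^2)^2}\,,
\ee
up to an electron-mass factor smaller than 1. The factor $v^2$ suppresses late
annihilations. He also related (\ref{tree}) to the production of these
particles in $e^+e^-$ collisions.

This formula now defines the ``thermal targets'' of accelerator experiments
\cite{targets,ldmx}. The relic density fixes $C_Uf_V$, while a missing-energy
search measures $f_V^2$. The signal therefore scales as $1/\alpha_D$, where
$\alpha_D=C_U^2/4\pi$, and limits are quoted for a chosen $\alpha_D$, usually
0.1 or 0.5, including in recent studies \cite{recent}. NA64 excludes both
candidates for $\alpha_D\le0.1$, $m_U\ge3m$ and $m$ between about 1 and
100~MeV \cite{na64}. Direct detection excludes most of the spin-0 case but
leaves the Majorana case open \cite{krnjaic}.

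The usual ceiling on $\alpha_D$ comes from its running \cite{dm}. This tells
us where perturbation theory applies, and does not bound a strongly coupled or
composite dark sector. The dependence on $m_U$, including off-shell
production, has been mapped within the same lowest-order model \cite{berlin}.
Detailed balance relates annihilation to production in any model \cite{bmp},
but only at equal energies, hence close to threshold.

Could a strongly coupled dark sector then annihilate sufficiently and still
escape these searches? A resonance just above threshold is known to lower the
signal by orders of magnitude \cite{fs}. We shall show that, without such a
resonance, the signal has a lower bound that does not depend on the coupling.
The signal is measured by
\be
\label{G}
G=\int dG\,,\qquad dG=\frac{\sigma(s)\,ds}{\pi s}\,,
\ee
where $\sigma(s)$ is the cross section for $e^+e^-\to$ Dark Matter pair,
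computed with $m_e=0$. A narrow invisible $U$ gives
$\sigma=\pi f_V^2\,\delta(s-m_U^2)$ and $G=f_V^2/m_U^2$.

Our first result, eq.~(\ref{main}), turns (\ref{tree}) into an inequality
valid to all orders, in which $C_U$ no longer appears. It uses a bound on the
slope of the $P$-wave phase shift below a mass $m_*$. For Majorana particles
and $m_*=3m$, the signal is at least that of the lowest-order model with
$\alpha_D=1.34$ if the phase shift is negligible, and with $\alpha_D\simeq12$
if it is allowed to rise smoothly to $\pi/2$. Our second result,
eq.~(\ref{thermal}), bounds the thermal average using only the size of the
phase shifts, and extends to higher spins. Both lead to a floor on $G$ for a
thermal relic.

The tools come from hadron physics. Bounds on a form factor from an integral
of its squared modulus are due to Meiman and Okubo \cite{mo}. Their
combination with a known elastic phase \cite{wo} is developed in
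\cite{caprini}, and our eq.~(\ref{master}) is an instance of that method.
Watson's theorem has been used to compute the Sommerfeld factor of Dark Matter
from a given phase shift \cite{kkp}, and dispersion relations to bound its
self-scattering \cite{cwz}. To our knowledge, the bounds on annihilation
in terms of production, for an unknown phase shift, and the floor that follows
are new.

\section{Relic density and production rate}
\label{sec:relic}

We consider a standard freeze-out, driven by annihilations into $e^+e^-$, with
Boltzmann statistics, kinetic equilibrium and no asymmetry. Let $g$ count the
Dark Matter states, antiparticles included, let $Y$ be their number per unit
entropy, and put $x=m/T$. Then \cite{gg}
\be
\label{boltz}
\frac{dY}{dx}=-\sqrt{\frac{\pi g_*}{45}}\ \frac{m\,m_{Pl}}{x^2}\
\Sigma\ (Y^2-Y_{eq}^2)\,.
\ee
Here $\Sigma=\langle\sigma_{ann}v_{rel}\rangle$ for self-conjugate particles,
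and half of this otherwise.

By detailed balance, $\Sigma=2\gamma/n_{eq}^2$. The equilibrium density is
$n_{eq}=g\,m^2TK_2(x)/2\pi^2$, and the production rate per unit volume is
$\gamma=(T/8\pi^4)\int s^{3/2}\sigma K_1(\sqrt s/T)\,ds$. Thus
\be
\label{Sigma}
\Sigma=\frac{\pi}{g^2m^4\,T K_2^2(x)}\int w\,dG\,,\quad
w=s^{5/2}K_1\Big(\frac{\sqrt s}{T}\Big).
\ee
The electron mass multiplies the integrand by
$\frac32\beta_e-\frac12\beta_e^3\le1$. It can only strengthen our bounds, and
we drop it.

Eq.~(\ref{boltz}) gives $d(1/Y)/dx\le\sqrt{\pi g_*/45}\;m\,m_{Pl}\,\Sigma/x^2$.
Also $Y\ge Y_{eq}$ at all times, since $Y_{eq}$ decreases. For any $x_0$,
\be
\frac1{Y_\infty}-\frac1{Y_{eq}(x_0)}\le
\sqrt{\frac{\pi g_*}{45}}\ m\,m_{Pl}\int_{x_0}^\infty\Sigma\,\frac{dx}{x^2}\,.
\ee

For numerical values we take 10~MeV $\le m\le50$~MeV and $g_*=43/4$. The
condition $\Omega h^2\le0.12$ \cite{planck} means
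$mY_\infty\le4.37\times10^{-10}$~GeV. For $g\ge2$,
$Y_{eq}(15)>4.7\times10^{-7}$, which is more than ten times the largest
allowed $Y_\infty$. Choosing $x_0=15$, we obtain
\be
\label{required}
\int_{15}^\infty\Sigma\,\frac{dx}{x^2}\ \ge\ 1.94\times10^{-10}\ {\rm GeV}^{-2}.
\ee
No assumption on the velocity dependence has been made.

\section{Annihilations through a vector current}
\label{sec:current}

We replace $f_VU^\mu$ by an arbitrary hermitian local operator $J^\mu$ of the
dark sector,
\be
{\cal L}=J_\mu\ \bar e\,\gamma^\mu e\,.
\ee
We work to lowest order in this feeble coupling and neglect QED corrections.
The interactions within the dark sector are treated exactly, under two
assumptions.

\smallskip
(i) The Dark Matter particle is the lightest dark particle, and $J^\mu$
creates no state lighter than $2m$. Its form factors have the usual
properties. They are analytic in the $s$ plane cut along $s\ge4m^2$, real for
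real $s<4m^2$, continuous up to the cut, and polynomially bounded.

\smallskip
(ii) Between $2m$ and some mass $m_*$, the scattering of the pair with total
angular momentum 1 is elastic. Its phases are H\"older continuous and vanish
at threshold.

\smallskip
The four-particle threshold limits exact elasticity to $m_*\le4m$. For spins 0
and $\frac12$ all results also hold for larger $m_*$, provided $\delta$ below
is read as the phase of the form factor.

\subsection{Spin-0 and spin-$\frac12$ cross sections, to all orders}

Let $q=p_1+p_2$ and $s=q^2=4E^2$. Terms along $q^\mu$ do not couple to the
conserved electron current. Up to such terms,
\be
\langle p_1p_2|J^\mu|0\rangle=F(s)\,(p_1-p_2)^\mu
\ \ \text{or}\ \ F(s)\,\bar u\gamma^\mu\gamma_5v\,,
\ee
for a complex scalar and a Majorana fermion respectively. In each case a
single partial wave, a $P$ wave, can contribute. The calculation of
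\cite{fayet} then applies unchanged, with $C_Uf_V/(m_U^2-s)$ replaced by
$F(s)$:
\be
\label{exact}
\sigma_{ann}v_{rel}=\frac{2}{3\pi}\,v^2E^2|F|^2,\qquad
\sigma=n\,\frac{s\,v^3}{48\pi}\,|F|^2 .
\ee
Here $v^2=1-4m^2/s$, with $n=1$ for spin 0 and $n=2$ for spin $\frac12$.

By Watson's theorem \cite{wo}, below $m_*$ the phase of $F$ equals the
$P$-wave phase shift $\delta(s)$, modulo $\pi$. We shall work with
$\Psi=nF^2$ and $R=n|F|^2$. The phase of $\Psi$ below $m_*$ is
$\varphi=2\delta$, and
\be
\label{dG}
dG=\frac{v^3R\ ds}{48\pi^2}\,,\qquad |\Psi|\le R\,.
\ee

\subsection{Higher spins}
\label{sec:spin}

A self-conjugate particle of spin $j\ge1$ has several form factors \cite{bh},
but one analytic function $\Psi$ is again enough. Write the matrix element for
an outgoing pair as $\sum_iF_i(s+i0)K_i^\mu$. The covariants $K_i$ are
polynomial in the momenta and have the exchange symmetry required by
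statistics. For an incoming pair one has $F_i(s-i0)$ instead. Define
\be
M_{il}(s)=\frac12\sum_{\rm spins}
\Big(-g_{\mu\nu}+\frac{q_\mu q_\nu}{s}\Big)K_i^{\mu*}K_l^\nu\,.
\ee

By crossing, $M_{il}$ is also the spin sum for $\langle p'|J^\mu|p\rangle$.
The hermiticity of $J^\mu$ then makes it real and symmetric. It is a
polynomial in $s$, because the coefficient of $1/s$ vanishes at $q=p'-p=0$.

It also vanishes at $s=4m^2$. Indeed two particles at rest would need total
spin 1. Such a state has exchange symmetry $(-1)^{2j-1}$, whereas statistics
requires $(-1)^{2j}$. We may therefore set
\be
\Psi=\frac{\sum M_{il}F_iF_l}{s-4m^2}\,,\qquad
R=\frac{\sum M_{il}F_i^*F_l}{s-4m^2}\,.
\ee
The function $\Psi$ has the properties listed in (i). Eq.~(\ref{dG}) still
holds, its second part by the Cauchy--Schwarz inequality.

On the cut, $(s-4m^2)\Psi$ is the scalar product of the incoming and outgoing
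amplitudes. Below $m_*$ these differ by the elastic $S$ matrix. If $A_a$ are
the components along its eigenvectors and $\delta_a$ its eigenphases,
\be
\Psi=\frac{\sum_a|A_a|^2e^{2i\delta_a}}{s-4m^2}\,,\qquad
R=\frac{\sum_a|A_a|^2}{s-4m^2}\,.
\ee
Suppose that all $\delta_a$ lie in an interval $[\delta_-,\delta_+]$ of length
$\vartheta<\pi/2$. Then the phase $\varphi$ of $\Psi$, taken to be regular as
in (ii), lies in $[2\delta_-,2\delta_+]$. Taking the real part of
$e^{-i(\delta_++\delta_-)}\Psi$ gives
\be
\label{c}
R\le c\,|\Psi|\,,\qquad c=1/\cos\vartheta\,.
\ee
For spins 0 and $\frac12$ we simply have $c=1$.

\section{Bounding annihilation by production cross sections}
\label{sec:bound}

The origin of the bound is already visible in the $U$ model. For $m_U\gg m$
the width is $\Gamma_U=nC_U^2m_U/48\pi$. Raising $C_U$ at fixed $C_Uf_V$
lowers $G$ by broadening the resonance, and this should stop helping once
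$\Gamma_U$ is comparable with $m_U$. We now make this precise without assuming
that there is a $U$ at all.

\subsection{An inequality at each energy}

Let $D=m_*^2-4m^2$ and $v_*=\sqrt D/m_*$, and introduce
\be
y=\sqrt{\frac{m_*^2-s}{D}}\,,\qquad
Q(y)=\Big(\frac{y+1/v_*}{y+1}\Big)^3 .
\ee
The $s$ plane cut along $s\ge m_*^2$ becomes the half-plane ${\rm Re}\,y>0$.
The elastic interval becomes $0<y<1$, with the threshold at $y=1$, and
${\rm Im}\,s>0$ corresponds to ${\rm Im}\,y<0$. Regarding $\varphi$ as a
function of $y$, define the Omn\`es function
\be
\label{O}
O(y)=\exp\Big[\frac1\pi\int_{-1}^1\frac{\varphi(|t|)\,dt}{y-t}\Big].
\ee
Let $G_*\le G$ be the part of $G$ coming from $s>m_*^2$. Then, for
$4m^2\le s<m_*^2$,
\be
\label{master}
|\Psi(s)|\ \le\ \frac{12\pi\,G_*}{m_*^2-s}\ Q(y)\,|O(y)|\,.
\ee

\runin{Removing the elastic cut}

Since $\varphi$ is H\"older continuous and vanishes at threshold, $O$ and
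$1/O$ are bounded, and continuous up to the segment $[-1,1]$ from either side.
At $y\mp i0$ the phase of $O$ is $\pm\varphi$. On the imaginary axis the
exponent in (\ref{O}) is imaginary, so $|O|=1$.

The ratio $\Psi/O$ thus takes the same real value on both sides of the elastic
interval, and is analytic across it. Hence
\be
h(y)=\frac{y\,\Psi}{Q\,O}
\ee
is analytic for ${\rm Re}\,y>0$, continuous up to the boundary and
polynomially bounded.

\runin{Using the production above $m_*$}

At $y=iu$ we have $s=m_*^2+Du^2$ and $|Q|=v^{-3}$. As $|h|$ is even in $u$,
eq.~(\ref{dG}) gives
\be
\label{norm}
G_*\ \ge\ \frac{D}{48\pi^2}\int_{-\infty}^\infty|h(iu)|\,du\,.
\ee

For a function with the properties of $h$, the logarithm of the modulus is at
most the Poisson integral of its boundary values \cite{duren}. Fix a real
$y>0$ and apply this to $y'\mapsto(y'+y)^2h(y')$, with the probability measure
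$d\omega_y=y\,du/[\pi(u^2+y^2)]$. Jensen's inequality then gives
\begin{align}
\ln\big(4y^2|h(y)|\big)&\le\int\ln\big[(u^2+y^2)\,|h(iu)|\big]\,d\omega_y
\nonumber\\
&\le\ln\Big[\frac y\pi\int|h(iu)|\,du\Big].
\label{jensen}
\end{align}
With (\ref{norm}) this reads $|h(y)|\le12\pi G_*/(yD)$. Since
$y^2D=m_*^2-s$, eq.~(\ref{master}) follows.

\runin{The constant cannot be lowered}

Equality holds throughout for $h(y')\propto(y'+y)^{-2}$. The corresponding
$\Psi=QOh/y'$ has no zeros, so $F=\sqrt{\Psi/n}$ is analytic and has the
prescribed phase $\delta$. Its integrable singularity at $m_*$ is removed by
replacing $1/y'$ with $1/(y'+\epsilon)$, and equality is approached as
$\epsilon\to0$. So (\ref{master}) is optimal, for every phase shift and at
every energy.

Little is lost by replacing $G_*$ with $G$. Take $\delta=0$ and
$h=(y'+1)^{-2}$, which is extremal at threshold. In units of $D/48\pi^2$ we
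have $G_*=\pi$. On the elastic interval $v^3Q\le1$, so this interval adds at
most $\int_0^12\,dy'/(1+y')^2=1$. Thus $G\le(1+1/\pi)\,G_*$.

\subsection{$C_U^2$ gets replaced by a pure number}

Consider spin 0 or $\frac12$. Let $k$ be the center-of-mass momentum, and
$k_*=\sqrt D/2$ its value at $m_*$. Our first way of saying that the $P$ wave
is not resonant is that, for some $\delta_0\ge0$,
\be
\tag{A}
\frac{d\delta}{dk}\ \le\ 3\,\delta_0\,\frac{k^2}{k_*^3}\qquad(0<k<k_*)\,.
\ee
In other words, the time delay never exceeds that of the threshold law
$\delta_0(k/k_*)^3$. Any amount of repulsion is allowed, and $\delta_0=\pi/2$
lets the scattering reach its unitarity limit at $m_*$. A perturbative $U$
model obeys (A) with a moderate $\delta_0$ if $m_*$ is chosen sufficiently
below the peak.

Under (A), at every energy $2E<m_*$,
\be
\label{main}
\boxed{\ \sigma_{ann}v_{rel}\ \le\ \frac{2}{3\pi}\,v^2E^2\,
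\frac{C_{max}^2\ G\,m_*^2}{(m_*^2-4E^2)^2}\ }
\ee
with
\be
\label{Cmax}
C_{max}^2=\frac{3\pi}{2n}\,\frac{(1+v_*)^3}{v_*}\ e^{\sqrt2\,\delta_0}\,.
\ee

To see this, integrate (\ref{O}) by parts, as in Bode's relation between gain
and phase \cite{bode}. There is no boundary term, because $\delta$ vanishes at
threshold and the logarithm below vanishes at $y'=0$. For $0<y\le1$,
\be
\ln|O(y)|=\frac2\pi\int_0^{k_*}\!dk'\,\frac{d\delta}{dk'}\,
\ln\Big|\frac{y+y'}{y-y'}\Big|\,,
\ee
where $y'^2=1-k'^2/k_*^2$. The kernel is positive. Hence $|O|$ is largest, at
all energies at once, when (A) is an equality, that is for
$\delta=\delta_0(1-y^2)^{3/2}$. The principal value in (\ref{O}) is then
elementary, and
\be
\label{OA}
\ln|O(y)|\ \le\ \delta_0\,y\,(3-2y^2)\ \le\ \sqrt2\,\delta_0\,.
\ee

Now rewrite (\ref{master}) as
\be
|F|^2\le\frac{12\pi}{n}\,v_*^2\,y^2Q(y)\,|O|\ \frac{G\,m_*^2}{(m_*^2-s)^2}\,.
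\ee
The function $y^2Q$ increases on $(0,1]$, since its logarithmic derivative
exceeds $2/y-3/(y+1)>0$. Its largest value is $Q(1)=(1+v_*)^3/8v_*^3$.
Together with (\ref{exact}) and (\ref{OA}), this proves (\ref{main}).

At threshold, (\ref{OA}) allows $\sqrt2\,\delta_0$ to be replaced by
$\delta_0$, and $G$ may be replaced by $G_*$. In that form the bound on the
coefficient of $v^2$ is optimal.

For $\delta_0=0$ and $m_*\gg m$, $C_{max}^2=12\pi/n$, which corresponds to
$\Gamma_U=m_U/4$ in the argument above. For $m_*=3m$,
\be
\label{alphamax}
\alpha_{max}=\frac{C_{max}^2}{4\pi}\simeq\frac{2.67}{n}\ e^{\sqrt2\,\delta_0}.
\ee
The prefactor stays between $2.5/n$ and $3/n$ for all $m_*\ge2.1\,m$.

\section{Thermal averages, for any spin}
\label{sec:thermal}

\subsection{Bounded phase shifts are sufficient}

Condition (A) forbids sudden rises of the phase, which produce peaks in $|O|$.
The thermal average can tolerate such peaks if the rises are not too large.
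Our second non-resonance condition is that, below $m_*$, all phase shifts obey
\be
\tag{B}
\delta_-\le\delta_a\le\delta_+\,,\qquad
\vartheta=\delta_+-\delta_-<\frac\pi2\,,
\ee
with $\delta_-\le0\le\delta_+$. In this case we write
$\delta_0=\max(\delta_+,-\delta_-)$. For an attractive interaction, (B) only
asks that the phase stay below $90^\circ$.

Let $\xi_*=(m_*-2m)/T$. For $x\ge10$ and $\xi_*\ge10$, we show in the Appendix
that
\be
\label{thermal}
\begin{split}
\Sigma\ \le\ \frac{G}{g^2}\,\Big[\ &\frac{24\,m^2Q(1)}{D}\
\frac{c\,N}{\lambda^{5/2}\,x}\\
&+\sqrt{2\pi}\,\Big(\frac{m_*}{m}\Big)^{9/2}x^{3/2}\,e^{-\xi_*}\Big].
\end{split}
\ee
The factor
\be
\label{lambda}
\lambda=1-\frac{7}{4x}-\frac1{\xi_*}\ln\frac{8\,\xi_*}{(1+v_*)^3}
\ee
tends to 1 at low temperature, and $c$ is given in (\ref{c}).

Under (A), $N=e^{\sqrt2\,\delta_0}$. Under (B), for a complex scalar or a
self-conjugate particle of any nonzero spin,
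\be
\label{N}
N=\Big(\frac{2}{\cos p\vartheta}\Big)^{1/p}
\Big(\frac{5\,xD}{4m^2}\Big)^{2\delta_0/\pi},
\ee
for any $p$ with $1\le p<\pi/2\vartheta$. If $\vartheta\le\pi/3$, the choice
$p=\pi/3\vartheta$ makes the first factor $64^{\vartheta/\pi}$.

At fixed $G$, the $v^2$ suppression can therefore be weakened at most to
$v^{2-4\delta_0/\pi}$. The bound is uniform over all phase shifts obeying (B),
however rapidly they vary.

\subsection{Neither the power nor the condition can be improved}

Take $\delta=\delta_0$ on the elastic interval, rounded off to zero very close
to threshold, and the function $h$ that is extremal at $y=1$. As the rounding
is removed, $|O|\to[(1+y)/(1-y)]^{2\delta_0/\pi}$. Then $G$ remains finite,
while $\Sigma\propto x^{-1+2\delta_0/\pi}$ at large $x$. This is the power in
(\ref{thermal}).

Next let $\delta$ rise from 0 to $\pi/2$ over a short interval around $y_1$,
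and stay at $\pi/2$ up to $m_*$. As the step is made steeper,
$|O|\to|(y+y_1)/(y-y_1)|$, which is not integrable. The measure $dG/G$ then
concentrates at $y_1$, as for a narrow resonance. Placing $y_1$ at an energy
$T$ above threshold, eq.~(\ref{Sigma}) gives $\Sigma/G\propto x^{3/2}$. This
exceeds any multiple of the power $x^0$ that (\ref{thermal}) would give. So
$\vartheta=\pi/2$ cannot be included in (B).

\section{Constraints on the coupling to electrons}

\subsection{A floor for thermal relics}

Take $m_*=3m$, so that $\xi_*=x$ and $24m^2Q(1)/D=7.704$. For $x\ge15$ we have
$\lambda^{-5/2}\le2.67$. The last term in the bracket of (\ref{thermal})
contributes less than $3\times10^{-5}$ to the integral over $dx/x^2$. Under
(A), the integral in (\ref{required}) is thus at most $0.046\,NG/g^2$. Under
(B), it is at most $0.046\,cN(15)\,G/[g^2(1-\delta_0/\pi)]$. It follows that
$G\ge G_{min}$, where
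\be
\label{floor}
\begin{split}
G_{min}\simeq\ &1.7\times10^{-8}\ {\rm GeV}^{-2}\\
&\times\begin{cases}
e^{-\sqrt2\,\delta_0}&{\rm (A)},\\[3pt]
\dfrac{g^2}{4}\,\dfrac{1-\delta_0/\pi}{c\,N(15)}&{\rm (B)}.
\end{cases}
\end{split}
\ee
The floor is the same for spins 0 and $\frac12$, and does not depend on $m$ in
the range considered. Values are given in Table~\ref{tab}.

\begin{table}
\caption{\label{tab}Results for $m_*=3m$. The first line is $\alpha_{max}$
for Majorana particles, to be doubled for spin 0. The other two give the floor
on $G$ for either spin, in units of $10^{-9}$~GeV$^{-2}$. In the last line
$0\le\delta\le\delta_0$.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\delta_0$&$0$&$30^\circ$&$45^\circ$&$60^\circ$&$90^\circ$\\ \hline
$\alpha_{max}$, (A)&1.34&2.8&4.1&5.9&12.3\\
$G_{min}$, (A)&17&8.1&5.6&3.9&1.8\\
$G_{min}$, (B)&17&1.6&0.46&0.14&--
\end{tabular}
\end{ruledtabular}
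\end{table}

For comparison, the lowest-order Majorana target at $m_U=3m$ is
$G\simeq5\times10^{-8}\,{\rm GeV}^{-2}/\alpha_D$, from eq.~(2) of \cite{na64}.
Inserting $\alpha_{max}$ gives about twice the floor (\ref{floor}). The
difference is mainly the price of using inequalities at each step of the
freeze-out calculation.

\subsection{Missing-energy searches}

Consider any process in which an electron line emits a Dark Matter pair. After
summing over pairs of mass $\sqrt s$, current conservation leaves the same
tensor as for the emission of a spin-1 boson of that mass. Comparing with
$e^+e^-$ annihilation fixes its squared coupling to be $s\,dG$. Suppose that a
counting experiment sets the limit $f_V^2/m_U^2<G_{lim}(m_U^2)$ on a narrow
invisible $U$. For a general dark sector it then requires
\be
\int\frac{dG}{G_{lim}(s)}<1\,.
\ee

The NA64 exclusion quoted in the Introduction implies
$G_{lim}\lesssim10^{-6}$~GeV$^{-2}$ for masses between 3 and 300~MeV. Such
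experiments lose sensitivity above some mass $\Lambda$. We must therefore
check that $G$ cannot be hidden above $\Lambda$.

Let $G_\Lambda$ be the part of $G$ below $\Lambda$, and $\bar G$ any upper
bound on $G$. One is provided by the electron anomaly, to which the pairs
contribute $\delta a_e\simeq m_e^2G/12\pi^2$. Barring cancellations,
$\delta a_e\lesssim10^{-12}$ \cite{ae} gives
$\bar G\simeq5\times10^{-4}$~GeV$^{-2}$.

Before applying Jensen's inequality in (\ref{jensen}), multiply and divide the
boundary values by a weight $r$. Take $r=1$ below $\Lambda$ and
$r=G_\Lambda/\bar G$ above. The weighted version of $G_*$ is at most
$2G_\Lambda$. The division costs a factor $(\bar G/G_\Lambda)^{\omega_y}$,
where $\omega_y$ is the Poisson measure of the region $s>\Lambda^2$, which is
largest at $y=1$. So (\ref{master}) and (\ref{main}) hold with the replacement
\be
\label{replace}
G\to2G_\Lambda\Big(\frac{\bar G}{G_\Lambda}\Big)^{\omega},\quad
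\omega=\frac2\pi\arctan\sqrt{\frac{D}{\Lambda^2-m_*^2}}\,.
\ee
The same is true of (\ref{thermal}), up to a negligible term proportional to
$\bar G\,e^{-(\Lambda-2m)/T}$.

For $m=10$~MeV, $m_*=30$~MeV and $\Lambda=300$~MeV, we find $\omega=0.048$.
Then $G_\Lambda>G_{min}/5$ for every entry of Table~\ref{tab}. Reaching this
sensitivity between 20 and 300~MeV would exclude the corresponding class of
dark sectors at this mass, at any coupling. These values lie below the present
limit, so they exclude no new thermal relic today. They tell us how far an
experiment such as LDMX \cite{ldmx} has to go.

\subsection{The 511 keV line}

Eq.~(\ref{main}) does not rely on cosmology, and also limits present-day
annihilations. For $m_*=3m$ its threshold form is
\be
\sigma_{ann}v_{rel}\ \le\ \frac{2.57}{n}\ e^{\delta_0}\,G\,v^2 .
\ee
According to the estimate of \cite{fayet}, the galactic 511~keV line needs
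about $10^{-4}\,(m/{\rm MeV})^2$~pb at $v\simeq1.2\times10^{-3}$. We use this
for Majorana particles, and twice as much for complex scalars. With
(\ref{replace}) and $G_\Lambda\lesssim10^{-6}$~GeV$^{-2}$, the only masses
below 50~MeV that remain possible are
\be
m\ \lesssim\ 4.4\ e^{\delta_0/2}\ {\rm MeV}\qquad(\delta_0\le\pi/2)\,.
\ee
This number is only as reliable as the halo model behind the estimate. It
holds for any coupling and any thermal history, and is independent of the
limits from in-flight annihilation and cosmology \cite{line}.

\subsection{Final remarks}

The quantity $C_U^2$ in (\ref{tree}) can be traded for an observable, the
low-energy $P$-wave phase shift, and is then bounded by (\ref{Cmax}). The
extremal form factors respect analyticity and unitarity, but we have not shown
that they arise from a Lagrangian. Crossing symmetry of the Dark Matter
scattering amplitude, which we have not used, might strengthen the bounds.

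Assumption (i) can be relaxed to allow a $U$ with $m<m_U<2m$. Its pole lies at
some $y_U>1$, and is removed by multiplying $\Psi$ by $[(y-y_U)/(y+y_U)]^2$.
This factor is real on the elastic interval and has unit modulus on the
imaginary axis. The upper bounds then grow by at most $[(y_U+1)/(y_U-1)]^2$,
whatever the residue.

The floor does not apply if the relic density is set by other reactions, such
as annihilations into lighter dark particles. If it is set by annihilations
into $e^+e^-$ through a vector current, a signal below the floor requires a
resonant $P$ wave or another dark state close to the pair threshold. A large
coupling alone is not enough.

\appendix

\section{Evaluating the thermal average}

We derive (\ref{thermal}). Put $W=\sqrt s$, $\xi=(W-2m)/T$ and $\eta=\xi/2x$,
so that $W=2m(1+\eta)$. We use three standard properties of Bessel functions.
The function $\sqrt z\,e^zK_1(z)$ decreases, $z\,e^zK_1(z)$ increases, and
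$z^5K_1(z)$ decreases for $z\ge5$. Comparing $K_1$ and $K_2$ with $K_{3/2}$
also gives
\be
\label{bessel}
K_1(2x)/K_2^2(x)\le\sqrt{x/\pi}\,.
\ee

\runin{The thermal weight}

Let $w_*=w(m_*^2)$. Since $w$ decreases with $s$,
\be
\label{split}
\int w\,dG\ \le\ w_*\,G+\int_{s<m_*^2}(w-w_*)\,dG\,.
\ee
We have $w_*\le m_*^5(2m/m_*)^{1/2}e^{-\xi_*}K_1(2x)$. With (\ref{Sigma}) and
(\ref{bessel}), the first term gives the second line of (\ref{thermal}).

In the second term we use (\ref{dG}), (\ref{c}) and (\ref{master}), together
with $1-w_*/w\le1-e^{\xi-\xi_*}$ and $m_*^2-s\ge D\,(1-\xi/\xi_*)$. This gives
\begin{gather}
(w-w_*)\,dG\le\frac{c\,G}{4\pi D}\ H\,|O|\ w\,v^3\,ds\,,\\
H(\xi)=Q(y)\ \frac{1-e^{\xi-\xi_*}}{1-\xi/\xi_*}\,.
\end{gather}

The function $H$ is log-convex. Indeed its second factor equals
$\xi_*\int_0^1e^{t(\xi-\xi_*)}dt$, while $\ln Q$ is a convex decreasing
function of $y$, and $y$ is concave in $\xi$. Since $H(0)\le Q(1)$ and
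$H(\xi_*)=\xi_*Q(0)$,
\be
H\le Q(1)\,\exp\Big[\frac{\xi}{\xi_*}\ln\frac{8\,\xi_*}{(1+v_*)^3}\Big].
\ee
From $s-4m^2=4mT\xi\,(1+\eta/2)$ we also get
\be
\begin{split}
w\,v^3ds\le\ &128\,m^{9/2}\,T^{5/2}K_1(2x)\\
&\times(1+\eta)^{5/2}(1+\eta/2)^{3/2}\,\xi^{3/2}e^{-\xi}\,d\xi\,.
\end{split}
\ee
Finally $(1+\eta)^{5/2}(1+\eta/2)^{3/2}\le e^{7\eta/2}/(1+\eta/4)$.

Collecting the factors, and using $\Gamma(5/2)=3\sqrt\pi/4$, we obtain the
first line of (\ref{thermal}) with $N$ replaced by $\int|O|\,d\nu$. Here
\be
d\nu=\frac{z^{3/2}e^{-z}\,dz}{\Gamma(5/2)\,(1+\eta/4)}\,,\qquad z=\lambda\xi\,,
\ee
is a measure on the elastic interval, of total mass at most 1. Under (A),
eq.~(\ref{OA}) completes the proof.

\runin{Averaging $|O|$ under condition (B)}

We adapt the classical argument for the exponential integrability of conjugate
functions \cite{zygmund}. Let $\tau=T/\lambda$. The conditions $x,\xi_*\ge10$
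give $0.38<\lambda<1$, so $\tau<m/3$ and $\tau<(m_*-2m)/3$. Choose
\be
s_0=W_0^2\,,\quad W_0=a+ib=2m+(2+i\sqrt2\,)\,\tau\,.
\ee
The Poisson measure of the upper half $s$ plane at $s_0$ is, for $s>0$,
\be
dP=\frac{\sqrt2\ dz}{\pi\,[(z-2)^2+2]}\ \frac{4Wa}{|W+W_0|^2}\,.
\ee

For $W\ge2m$, treating $W\ge a$ and $W<a$ separately,
\be
\begin{split}
\frac{|W+W_0|^2}{4Wa}&=1+\frac{(W-a)^2+b^2}{4Wa}\\
&\le1+\frac\eta4+\frac{3\tau^2}{8m^2}\le\frac{25}{24}\Big(1+\frac\eta4\Big).
\end{split}
\ee
The function $z^{3/2}e^{-z}[(z-2)^2+2]$ is stationary at the roots of
$2z^3-15z^2+32z-18$, which are $0.89$, $2.41$ and $4.20$. Its maximum, at the
first root, is below $1.12$. As
$1.12\times\frac{25}{24}\times\pi/[\sqrt2\,\Gamma(5/2)]<2$, we have
$d\nu\le2\,dP$.

For ${\rm Im}\,s>0$, eq.~(\ref{O}) shows that $\arg O$ is a weighted average
of the values of $\varphi$ and of 0. It therefore lies in
$[2\delta_-,2\delta_+]$. The bounded analytic function
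$[e^{-i(\delta_++\delta_-)}O]^p$ then has real part at least
$|O|^p\cos p\vartheta$. Applying Poisson's formula to it gives
$\int|O|^pdP\le|O(s_0)|^p/\cos p\vartheta$. By H\"older's inequality,
\be
\label{holder}
\int|O|\,d\nu\le\Big(\frac{2}{\cos p\vartheta}\Big)^{1/p}|O(s_0)|\,.
\ee

It remains to bound $|O(s_0)|$. Let $y_0=y(s_0)$. Since
$|\varphi|\le2\delta_0$,
\be
\begin{split}
\ln|O(s_0)|&\le\frac{2\delta_0}{\pi}\int_{-1}^1
\Big|{\rm Re}\,\frac{1}{y_0-t}\Big|\,dt\\
&\le\frac{2\delta_0}{\pi}\,\ln\frac{|y_0^2-1|}{({\rm Im}\,y_0)^2}\,.
\end{split}
\ee
Now $|{\rm Im}\,y_0|\ge{\rm Im}\,s_0/(2D|y_0|)$, so
\be
\frac{|y_0^2-1|}{({\rm Im}\,y_0)^2}\le
\frac{|W_0^2-4m^2|\ |m_*^2-W_0^2|}{a^2b^2}\,.
\ee
The four factors in the numerator obey $|W_0-2m|=\sqrt6\,\tau$,
$|W_0+2m|\le2a$, $|m_*-W_0|\le m_*-2m$ and $|m_*+W_0|\le a\,(m_*+2m)/2m$. The
ratio is thus at most $\sqrt6\,D/(2m\tau)<5xD/4m^2$. With (\ref{holder}), this
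gives (\ref{N}).

\end{document}
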